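# A short proof of sharp adaptive cluster recovery in Gaussian hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaddouri and Ndaoud determined the minimax clustering risk of a high-dimensional two-state Gaussian hidden Markov model, and showed that a fully adaptive polynomial-time estimator attains it. We give a short, self-contained proof of a stronger form of their theorem. The upper bound rests on two lemmas: a leading eigenvector of the data is itself a one-dimensional Gaussian observation of the labels, and a penalty with no tuning parameter decodes such an observation at the optimal rate. The lower bound is one two-point argument covering all regimes.

## 1. Introduction

We observe
$$X_i=\eta_i\theta+\sigma\xi_i\in\mathbb R^d,\qquad i=1,\dots,n .$$
The $\xi_i$ are independent $N(0,I_d)$ vectors. The labels $\eta_i\in\{\pm1\}$ form an independent stationary Markov chain that changes sign with probability $\delta\le1/2$ at each step. The parameters $\theta$ and $\delta$ are unknown. As in [1], $\sigma$ is known, and we rescale so that $\sigma=1$. For $\Delta>0$, the loss, minimax risk and effective signal are
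$$\ell(\hat\eta,\eta)=\min_{\pm}\frac1n\#\{i:\hat\eta_i\ne\pm\eta_i\},\qquad 
\Psi=\inf_{\hat\eta}\sup_{\|\theta\|\ge\Delta}\mathbb E\,\ell(\hat\eta,\eta),\qquad 
r^2=\frac{\Delta^4}{\Delta^2+d/n}.$$
Let $\bar\Phi$ be the standard Gaussian tail function. For $t\in\mathbb R$, define the nonincreasing function
$$\psi_t(r)=\begin{cases}\min(1,\delta/r^2),& 0<r\le1,\\ \delta\,\bar\Phi(r-t),& r>1.\end{cases}$$
Throughout, $c$ and $C$ are positive universal constants that may change from line to line.

### Previous results

Sharp rates for independent labels are due to Ndaoud [2]; see also [3]. For fixed, known emission laws, an $O(\delta)$ smoothing error was obtained in [4]. The best known result for the present problem is the main theorem of Kaddouri and Ndaoud [1, Theorems 4.14 and 4.16]. With $\varepsilon_n\to0$ as $n,r\to\infty$, it states:

* If $\delta>C/n$, then $\Psi\ge c\,\psi_{-\varepsilon_nr}(r)$.
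* If $\delta\ge(\log n)/n$, then a fully adaptive polynomial-time estimator has maximal risk at most $C\psi_{\varepsilon_nr}(r)+Ce^{-cn\delta}$.

They deduce that, when $n\delta\to\infty$, almost full recovery (risk tending to zero) is possible exactly when $r^2\gg\delta$. When $n\delta\ge C\log n$, they show that exact recovery ($n$ times the risk tending to zero) has threshold $r^2=2\log(n\delta)(1+o(1))$.

Theirs is the only earlier proof I know of. Its upper bound combines:

* estimators of $\|\theta\|$ and of $\delta$;
* a local segmentation theorem;
* a leave-block-out iteration;
* two cross-fitting schemes with sign alignment;
* a rule for choosing among three estimators;
* the sharp spectral and supervised analyses of [2].

Its lower bound uses different priors in different regimes, and must control the prior mass outside the parameter set.

### What is new

**Theorem.** *Let $n\ge3$, $d\ge1$, $\Delta>0$ and $1/n\le\delta\le1/2$. The polynomial-time estimator $\hat\eta$ of Section 2, which uses no knowledge of $\theta$, $\Delta$ or $\delta$, satisfies*
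$$c\,\psi_0(r)\ \le\ \Psi\ \le\ \sup_{\|\theta\|\ge\Delta}\mathbb E\,\ell(\hat\eta,\eta)\ \le\ C\,\psi_C(r)+Ce^{-n}.$$

**Corollary.** *Let $n\to\infty$, with $d$, $\Delta$ and $\delta\in[1/n,1/2]$ depending on $n$.*

*(a) Almost full recovery is possible if and only if $r^2/\delta\to\infty$, and then $\hat\eta$ achieves it.*

*(b) Suppose $n\delta\to\infty$. If $r\ge\sqrt{2\log(n\delta)}+C$, then $\hat\eta$ achieves exact recovery. If $r\le\sqrt{2\log(n\delta)}-1$, then $n\Psi\to\infty$.*

This contains both bounds of [1] and both of their corollaries, with a simpler estimator in place of theirs. It strengthens them in three ways.

1. The error term is explicit: $\varepsilon_n=0$ in the lower bound and $\varepsilon_n=C/r$ in the upper bound.
2. The remainder $e^{-cn\delta}$ becomes $e^{-n}$.
3. The conditions $n\delta\gtrsim\log n$ are removed, including for exact recovery.

The main contribution is the simplicity of the proof. It uses no sample splitting, alignment, iteration or preliminary estimate of $\delta$, and no result of [1] or [2]. The separate known-parameter results of [1], such as those on online prediction, are not needed and are not treated here.

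### Tools and credit

Besides Weyl's inequality, we use three textbook facts.

* **(F1)** A $d\times m$ standard Gaussian matrix $W$ satisfies $\|W^\top W-dI\|\le C(\sqrt{md}+m)$ with probability at least $1-2e^{-m}$ [13, proof of Theorem 4.6.1]. Matrix norms are operator norms.
* **(F2)** A standard Gaussian vector in $\mathbb R^m$ has norm at most $3\sqrt m$ with probability at least $1-e^{-m}$.
* **(F3)** For $x\ge0$, $\bar\Phi(x)\asymp e^{-x^2/2}/(1+x)$.

Block averaging comes from [5, 6], and choosing the finest scale with a visible spike comes from [1]. Rotation invariance of the noise part of an eigenvector is used in [7, 8, 9]. Penalties of order $K\log(m/K)$ for $K$ segments are standard [10]. Lemma 2 combines the square-root likelihood bound of Barron and Cover [11] with the error-event counting familiar from Viterbi decoding [12]. The lower bound shifts a change point, as in [1], and compares with a supervised problem, as in [2].

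## 2. The estimator

Put $F(x)=x/\sqrt{x+d}$ for $x\ge0$, so that $r=F(n\Delta^2)/\sqrt n$. For a sign vector $u$, let $K(u)$ be its number of runs, that is, one plus its number of sign changes.

For each $k\in\{1,2,4,\dots\}$ with $k\le n/2$, let $m=\lfloor n/k\rfloor$ and do the following.

1. Form the blocks $B_j=\{(j-1)k+1,\dots,jk\}$ for $j\le m$. Let $Y$ be the $d\times m$ matrix with columns $k^{-1/2}\sum_{i\in B_j}X_i$.

2. Let $\lambda$ be the top eigenvalue of $Y^\top Y$, with unit eigenvector $v$. Set
$$\hat h=(\lambda-d)_+,\qquad \hat\mu=\hat\mu_k=F(\hat h)/\sqrt m,\qquad y=\hat\mu^2\sqrt m\;v. \tag{1}$$

3. Choose
$$\hat u\in\operatorname*{arg\,max}_{u\in\{\pm1\}^m}\ w(u)\,e^{\langle u,y\rangle},\qquad\text{where}\quad w(u)=\frac{K(u)!}{m^{K(u)}}. \tag{2}$$
Let $\hat\eta^{(k)}$ equal $\hat u_j$ on $B_j$, and $+1$ on the at most $k-1$ remaining sites.

**Output** $\hat\eta=\hat\eta^{(k)}$ for the smallest $k$ with $\hat\mu_k\ge A$. Here $A$ is a universal constant fixed in Section 5. If there is no such $k$, output all ones.

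Dynamic programming over the position, the current sign and the number of runs solves (2) in $O(m^2)$ operations. The procedure therefore needs at most $\log_2n$ leading eigenpairs and one dynamic program.

## 3. The eigenvector is a Gaussian observation

**Lemma 1.** *Let $m\ge2$ and $Y=\vartheta s^\top+W$, where $\vartheta\in\mathbb R^d$, $s\in\mathbb R^m$ is a unit vector, and $W$ is a standard Gaussian matrix. Put $h=\|\vartheta\|^2$ and $\mu=F(h)/\sqrt m$, and define $\hat\mu$ and $y$ by (1). There are a universal constant $C_1\ge1$ and, on an extension of the probability space, a vector $Z\sim N(0,I_m)$ such that the following hold with probability at least $1-5e^{-m}$.*

*(i) $|\hat\mu-\mu|\le C_1$.*

*(ii) If $\mu\ge C_1$, then for one choice of sign*
$$\pm y=\beta\sqrt m\,s+\alpha Z,\qquad\text{with}\quad|\alpha-\mu|\le C_1,\quad|\beta-\mu^2|\le C_1\mu .$$

The scalars $\alpha$ and $\beta$ may depend on $Z$. Only the displayed bounds on them will be used.

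*Proof.* Write $Y^\top Y-dI=h\,ss^\top+R$, where
$$R=s\vartheta^\top W+W^\top\vartheta s^\top+(W^\top W-dI).$$
By (F1) and (F2), the event
$$\mathcal E=\{\|R\|\le\tau\},\qquad \tau=C\big(\sqrt{m(h+d)}+m\big),$$
has probability at least $1-3e^{-m}$. On $\mathcal E$, Weyl's inequality gives $|\hat h-h|\le\tau$.

(i) Since $0\le F'(x)\le(x+d)^{-1/2}$, on $\mathcal E$ we have
$$|F(\hat h)-F(h)|\le2\Big|\sqrt{\hat h+d}-\sqrt{h+d}\Big|\le2\min\Big(\frac{\tau}{\sqrt{h+d}},\sqrt\tau\Big)\le C\sqrt m .$$
For the last step, use the first term of the minimum if $h+d\ge m$, and the second otherwise.

(ii) We may assume that $\mu$ exceeds a large constant. Write $a\approx b$ for $a=b\,(1+O(1/\mu))$, with a universal implied constant. Since $\sqrt{m(h+d)}=h/\mu$ and $m\le h/\mu^2$, we have $\tau=O(h/\mu)$. So on $\mathcal E$ the top eigenvalue is simple and $\lambda-d=\hat h\approx h$.

*The size of the noise.* Let $P=I-ss^\top$ and $x=Ys$. The vector $x=\vartheta+Ws$ is independent of $YP=WP$. Hence
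$$g:=PY^\top x/\|x\|\sim N(0,P),\qquad\text{and}\qquad PRs=PY^\top Ys=\|x\|\,g .$$
On $\mathcal E$ we have $\|x\|^2=h+d+s^\top Rs\approx h+d$. Applying $P$ to the eigenvector equation gives
$$\hat h\,Pv=PRv=\langle v,s\rangle\|x\|\,g+PRPv .$$
The first equality shows that $\|Pv\|\le\tau/\hat h=O(1/\mu)$. Orient $v$ so that $\langle v,s\rangle>0$; then $\langle v,s\rangle\approx1$. As $\|PRPv\|\le\tau\|Pv\|$, the second equality gives $h\|Pv\|\approx\sqrt{h+d}\,\|g\|$. That is,
$$\kappa:=\frac{\|Pv\|}{\|g\|}\approx\frac1{\mu\sqrt m}.$$

*The law of the noise.* Define $g'=Pv/\kappa$ on $\mathcal E$, and $g'=g$ off $\mathcal E$. Then $g'\in s^\perp$ and $\|g'\|=\|g\|$.

Let $O$ be any orthogonal matrix with $Os=s$. The map $Y\mapsto YO^\top$ preserves the law of $Y$ and the event $\mathcal E$. It sends $g$ to $Og$ and, on $\mathcal E$, sends $v$ to $Ov$. So it sends $g'$ to $Og'$. Thus $g'$ is rotation invariant in $s^\perp$ and has the same norm as $g$. It follows that $g'\sim N(0,P)$.

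Take an independent $\gamma\sim N(0,1)$ and set $Z=g'+\gamma s\sim N(0,I_m)$. On $\mathcal E$,
$$v=(\langle v,s\rangle-\kappa\gamma)\,s+\kappa Z .$$
With probability at least $1-2e^{-m}$ we have $|\gamma|\le\sqrt{2m}$, and then the coefficient of $s$ is $\approx1$. Multiply by $\hat\mu^2\sqrt m$, which is $\approx\mu^2\sqrt m$ by (i). This gives $\beta\approx\mu^2$ and $\alpha\approx\mu$. ∎

## 4. Decoding without the transition probability

The next lemma says that (2) makes $O(q)$ errors per run on average, where $q$ is a Chernoff bound for the error at a single site.

**Lemma 2.** *Let $\zeta\in\{\pm1\}^m$ change sign independently at each step with probability $p\in(0,1)$. Let $0<q\le1/400$, and let $L_1,\dots,L_m$ be random variables such that*
$$\mathbb E\Big[\prod_{j\in S}e^{-L_j}\,\Big|\,\zeta\Big]\le q^{|S|}\qquad\text{for all }S\subseteq\{1,\dots,m\}.$$
*There is a random variable $\Lambda\ge0$ with $\mathbb E\Lambda\le Cq(1+mp)$ such that, for every $y\in\mathbb R^m$ and every maximizer $\hat u$ in (2),*
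$$\#\{j:\hat u_j\ne\zeta_j\}\le\Lambda+\sum_{j=1}^m(L_j-\zeta_jy_j)_+ .$$

*Proof.* Let $\zeta^S$ be $\zeta$ with the signs in $S$ flipped. Put
$$\rho_S=\sqrt{w(\zeta^S)/w(\zeta)},\qquad \Lambda=\log\sum_S\rho_S\prod_{j\in S}e^{1-L_j}.$$
The term $S=\emptyset$ equals $1$, so $\Lambda\ge0$. If $\hat u=\zeta^S$, comparing $\hat u$ with $\zeta$ in (2) gives $\sum_{j\in S}\zeta_jy_j\le\log\rho_S$. Therefore
$$|S|\le\Big(\log\rho_S+\sum_{j\in S}(1-L_j)\Big)+\sum_{j\in S}(L_j-\zeta_jy_j),$$
and the first bracket is at most $\Lambda$. It remains to bound $\mathbb E\Lambda$. By Jensen's inequality,
$$\mathbb E[\Lambda\mid\zeta]\le\log\sum_S\rho_S\,(eq)^{|S|}. \tag{3}$$

*Factoring over intervals.* Let $K=K(\zeta)$. For a nonempty interval $I$, let $D_I=K(\zeta^I)-K\in\{-2,\dots,2\}$, and set
$$\omega_I=\begin{cases}K/m,&D_I=2,\\ 1,&D_I\in\{0,1\},\\ m/K,&D_I<0.\end{cases}$$
Suppose $S$ consists of $N$ maximal intervals $I$. Then $K':=K(\zeta^S)=K+\sum_ID_I$. With $t=\max(K,K')$, we have
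$$K'!/K!\le e^{2N}\,t^{K'-K}.$$
This is clear if $K'\ge K$. If $K'<K$, it holds because $K-K'\le2N$ and the $K-K'$ largest factors of $K!$ have geometric mean at least $(K!)^{1/K}\ge K/e$. Since $K\le t\le\min(m,K+2N)$, we get
$$\rho_S\le\prod_Ie\,(t/m)^{D_I/2}\le\prod_Ie\,(\omega_I+2N/m).$$

*Summing over $S$.* From now on $I$ ranges over all nonempty intervals. Put $T=\sum_I2^{-|I|}\omega_I$. Note that $\sum_I2^{-|I|}\le m$ and $e(eq)^{|I|}\le15q\,2^{-|I|}$. So the sets with $N\ge1$ maximal intervals contribute to the sum in (3) at most
$$\frac1{N!}\Big(\sum_I15q\,2^{-|I|}\big(\omega_I+\tfrac{2N}m\big)\Big)^N\le\frac{\big(15q(T+2N)\big)^N}{N!}\le\frac{(30qT)^N}{N!}+(200q)^N .$$
The last step uses $(a+b)^N\le(2a)^N+(2b)^N$ and $N^N\le e^NN!$. Summing over $N$ and adding the empty set,
$$\mathbb E[\Lambda\mid\zeta]\le\log\big(e^{30qT}+400q\big)\le30qT+400q .$$

*Averaging over $\zeta$.* Since $K-1\sim\mathrm{Bin}(m-1,p)$,
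$$\mathbb E[K/m]\le \frac1m+p,\qquad \mathbb E[m/K]=\frac{1-(1-p)^m}{p}\le\frac1p .$$
The second upper bound remains true if we condition on sign changes at specified steps, because this makes $K$ stochastically larger.

If $I$ contains neither $1$ nor $m$, then $D_I$ is $2$, $0$ or $-2$ according as $\zeta$ changes sign at neither, one or both of the boundaries of $I$. Hence
$$\mathbb E\omega_I\le(1/m+p)+2p+p^2/p=1/m+4p .$$
The other intervals have at most one boundary, so $\mathbb E\omega_I\le1+p/p=2$. Their weights $2^{-|I|}$ sum to at most $2$. Thus $\mathbb ET\le5+4mp$, which proves the lemma. ∎

## 5. Proof of the upper bound

Since $\psi_C$ is nonincreasing and $r$ increases with $\Delta$, it suffices to treat $\|\theta\|=\Delta$. Define
$$Q(\mu)=2\exp\Big(-\mu^2+C_1\mu+\tfrac12(\mu+C_1)^2\Big)=C\,e^{-(\mu-2C_1)^2/2}.$$
Fix $A\ge2C_1$ so that $Q(\mu)\le1/400$ for all $\mu\ge A/2$.

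### One scale

Fix $k$. The vector $\zeta=(\eta_{jk})_{j\le m}$ changes sign independently at each step with some probability $p\in(0,k\delta]$. Call a block *mixed* if $\eta$ is not constant on it. The number $M$ of mixed blocks satisfies $\mathbb EM\le m(k-1)\delta$.

Let $b_j$ be the mean of $\eta$ over $B_j$. Then $Y=\sqrt k\,\theta b^\top+W$, with $W$ standard Gaussian and independent of $\eta$. If $M\le m/2$, then $m/2\le\|b\|^2\le m$. In that case apply Lemma 1 conditionally on $\eta$, with
$$s=b/\|b\|,\qquad h=k\Delta^2\|b\|^2\in[n\Delta^2/4,\;n\Delta^2].$$
Here we used $n/2\le km\le n$. As $F$ is increasing and $F(x/4)\ge F(x)/4$,
$$\sqrt k\,r/4\le\mu\le\sqrt{2k}\,r. \tag{4}$$
For $k=1$ we simply have $M=0$ and $\mu=r$.

Let $\mathcal G$ be the event that $M\le m/2$ and the conclusions of Lemma 1 hold. By Markov's inequality,
$$\mathbb P(\mathcal G^c)\le2(k-1)\delta+5e^{-m}.$$
If $kr^2\ge64A^2$, then (4) gives $\hat\mu_k\ge2A-C_1\ge A$ on $\mathcal G$. So
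$$\mathbb P(\hat\mu_k<A)\le2(k-1)\delta+5e^{-m}\qquad\text{if }kr^2\ge64A^2. \tag{5}$$

Next we apply Lemma 2. On the event $\{M\le m/2,\ \mu\ge A/2\}$, which is determined by $\eta$, put
$$L_j=\mu^2-C_1\mu+\mu\zeta_jZ_j-C_1|Z_j| .$$
Given $\eta$, these variables are independent. Using $e^{C_1|z|}\le e^{C_1z}+e^{-C_1z}$, we get $\mathbb E[e^{-L_j}\mid\eta]\le Q(\mu)$. Off that event, put $L_j=\log400$. Then Lemma 2 always applies with $q=1/400$. If $k=1$ and $r\ge A/2$, it also applies with $q=Q(r)$.

On $\mathcal G\cap\{\hat\mu_k\ge A\}$ we have $\mu\ge A-C_1\ge A/2\ge C_1$, so Lemma 1(ii) applies. The loss ignores a global sign, so we may replace $(y,\hat u)$ by $(-y,-\hat u)$ if necessary. Then
$$\zeta_jy_j=\beta\sqrt m\,\zeta_js_j+\alpha\zeta_jZ_j,\qquad \beta+\alpha\zeta_jZ_j\ge L_j,\qquad 0\le\beta\le2\mu^2 .$$
The factor $\sqrt m\,\zeta_js_j$ is at least $1$ on unmixed blocks and at least $-\sqrt2$ on mixed blocks. Therefore
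$$\sum_j(L_j-\zeta_jy_j)_+\le(1+\sqrt2)\beta M\le5\mu^2M\le10kr^2M .$$
Count every site in a mixed block, and every leftover site, as an error. Lemma 2 then gives
$$n\,\ell(\hat\eta^{(k)},\eta)\le k\,(\Lambda+10kr^2M+M)+(k-1).$$
Take expectations, using $1+mp\le2n\delta$ and $1/n\le\delta$, and add $\mathbb P(\mathcal G^c)$:
$$\mathbb E\big[\ell(\hat\eta^{(k)},\eta)\,\mathbf 1\{\hat\mu_k\ge A\}\big]\le Cqk\delta+C(1+kr^2)(k-1)\delta+5e^{-m}. \tag{6}$$

### Conclusion

*Case $r\ge8A$.* Add (5) and (6) with $k=1$ and $q=Q(r)$. By (F3),
$$\mathbb E\,\ell(\hat\eta,\eta)\le C\delta\,Q(r)+10e^{-n}\le C\delta\,\bar\Phi(r-2C_1-1)+10e^{-n}.$$

*Case $r<8A$.* In this range $\min(1,\delta/r^2)\le C\psi_0(r)$, so it suffices to bound the risk by $C\delta/r^2$. Let $k_*$ be the power of two with $64A^2\le k_*r^2<128A^2$. If $k_*>n/2$, then $\delta/r^2\ge c$ and there is nothing to prove.

Otherwise, since $e^{-m}\le1/m\le2k\delta$, the right sides of (5) and (6) are at most $Ck\delta$ for all $k\le k_*$. When $\hat\mu_{k_*}\ge A$, the selected scale is at most $k_*$. Hence
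$$\mathbb E\,\ell(\hat\eta,\eta)\le\mathbb P(\hat\mu_{k_*}<A)+\sum_{k=1,2,4,\dots,k_*}Ck\delta\le Ck_*\delta\le C\delta/r^2 .$$
This proves the upper bound. ∎

## 6. Proof of the lower bound

Draw $\theta$ uniformly from the sphere of radius $\Delta$, independently of the labels and the noise. It suffices to bound the risk of an arbitrary estimator $\tilde\eta$ under this prior.

**Lemma 3.** *Let $u,u'\in\{\pm1\}^n$ differ exactly on a set $B$ of $k$ sites, with $1\le k<n$. Every test of $\eta=u$ against $\eta=u'$ has average error probability at least $c\,\bar\Phi(\sqrt k\,r)$.*

*Proof.* Up to a factor that does not depend on $u$, the likelihood of $u$ is $\mathbb E_\theta\cosh\langle\theta,\sum_iu_iX_i\rangle$. This is an increasing function of $\|\sum_iu_iX_i\|$. Put $U=\sum_{i\notin B}u_iX_i$ and $V=\sum_{i\in B}u_iX_i$. The optimal test chooses $u$ when $\|U+V\|>\|U-V\|$, that is, when $\langle U,V\rangle>0$.

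Given $\theta$ and $U$, we have $V\sim N(\pm k\theta,kI_d)$, with the sign determined by the hypothesis. So under either hypothesis the error probability is
$$\mathbb E\,\bar\Phi\big(\sqrt k\,\langle\theta,U\rangle/\|U\|\big).$$

The component of $U/\sqrt{n-k}$ along $\theta$ has law $N(\sqrt{n-k}\,\Delta,1)$, so it is at most $\sqrt n\,\Delta$ with probability at least $1/2$. Independently, the squared norm of the orthogonal component has law $\chi^2_{d-1}$. It is at least $d-1$ with probability at least $c$, because this probability is positive for each $d\ge1$ and tends to $1/2$. When both events occur,
$$\frac{\langle\theta,U\rangle}{\|U\|}\le\Big(\frac{\Delta^4}{\Delta^2+(d-1)/n}\Big)^{1/2}\le\sqrt{r^2+1/n}.$$
The error probability is thus at least $c\,\bar\Phi(\sqrt{kr^2+1})$. By (F3), this is at least $c\,\bar\Phi(\sqrt k\,r)$. ∎

Now fix an integer $k$ with $1\le k\le\min(n/3,1/\delta)$, and a site $i\le n-2k$. Consider the label vectors with exactly one sign change between sites $i$ and $i+2k$. Since $1-\delta\ge4^{-\delta}$, their total probability is
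$$2k\delta(1-\delta)^{2k-1}\ge k\delta/8 .$$

These vectors split into pairs. If $u$ has its change in one of the first $k$ steps of the window, let $u'$ be obtained by moving that change $k$ steps to the right. Then $u$ and $u'$ are equally likely and differ at exactly $k$ sites. Moreover $u_iu_{i+k}=-1$, while $u'_iu'_{i+k}=+1$. So $\tilde\eta_i\tilde\eta_{i+k}$ is a test within each pair, and Lemma 3 gives
$$\mathbb P(\tilde\eta_i\tilde\eta_{i+k}\ne\eta_i\eta_{i+k})\ge c\,k\delta\,\bar\Phi(\sqrt k\,r).$$

These products do not depend on the global sign, and each misclassified site affects at most two of them. So at most $2n\,\ell(\tilde\eta,\eta)$ products are wrong. Summing over the $n-2k\ge n/3$ values of $i$ yields
$$\Psi\ge c\,k\delta\,\bar\Phi(\sqrt k\,r).$$

If $r>1$, take $k=1$. If $r\le1$, take $k=\max\big(1,\lfloor\tfrac13\min(1/\delta,1/r^2)\rfloor\big)$. This choice is allowed because $n\ge3$ and $n\delta\ge1$. It satisfies $kr^2\le1$ and $k\delta\ge\frac16\min(1,\delta/r^2)$. In both cases $\Psi\ge c\,\psi_0(r)$, which completes the proof of the Theorem. ∎

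## 7. Proof of the Corollary

(a) By (F3), $\psi_C(r)=O(\delta/r^2)$, which gives sufficiency. Conversely, suppose $r^2\le H\delta$ along a subsequence, for a constant $H\ge1$. Then $\psi_0(r)\ge\bar\Phi(\sqrt H)/H$ along that subsequence, so $\Psi$ does not tend to zero.

(b) Put $t=\sqrt{2\log(n\delta)}$, so that $t\to\infty$ and $n\delta=e^{t^2/2}$. If $r\ge t+C$, with $C$ as in the Theorem, then $n$ times the maximal risk of $\hat\eta$ is at most
$$Ce^{t^2/2}\,\bar\Phi(t)+Cne^{-n}\longrightarrow0 .$$
If $r\le t-1$, then for large $n$ the monotonicity of $\psi_0$ gives
$$n\Psi\ge c\,e^{t^2/2}\,\bar\Phi(t-1)\longrightarrow\infty .$$
Both limits follow from (F3). ∎
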